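\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\symvec}{symvec}
\DeclareMathOperator{\re}{Re}
\allowdisplaybreaks

\title{Average-Case Matrix Discrepancy:\\ Universality and Sharp Asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

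\begin{abstract}
We determine the operator norm discrepancy of $T$ i.i.d.\ symmetric $n\times n$ random matrices for a broad class of distributions, proving a precise form of a conjecture of Kunisky and Zhang (2023). Apart from bounds on the mean and covariance, we only ask that one-dimensional marginals be subexponential and mildly smooth. This covers Wishart matrices of every rank, Wigner matrices with smooth entries, and log-concave ensembles. First, we show that for every $T\ge n$ the discrepancy has order $\sqrt{rT/n}\,2^{-T/N}$, where $r$ is the effective rank and $N=n(n+1)/2$. Second, we show that once $T\gg n^2$ the leading constant is universal and equals $2e^{-3/4}$. Both results rest on a sharp formula for the discrepancy of $T\gg N$ random vectors in $\RR^N$, valid in every norm whose unit ball is not too eccentric, with no independence, symmetry, or invariance assumed of the coordinates.
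\end{abstract}

\tableofcontents

\section{Introduction}

The questions we study are easiest to introduce for vectors. For a symmetric convex body $K\subset\RR^N$ with norm $\|\cdot\|_K$, the discrepancy of $X_1,\dots,X_T\in\RR^N$ is
\[
\Delta_K(X_1,\dots,X_T):=\min_{x\in\{\pm1\}^T}\Big\|\sum_{j=1}^T x_jX_j\Big\|_K.
\]
If the $X_j$ are i.i.d.\ with identity covariance, each of the $2^T$ signed sums should have density about $(2\pi T)^{-N/2}$ near the origin. One then expects $\delta K$ to contain a signed sum as soon as $2^T\delta^N\vol(K)(2\pi T)^{-N/2}$ exceeds $1$. For Gaussian vectors and the cube, this prediction is known to be right.

\begin{theorem}[Turner, Meka, and Rigollet \cite{TMR20}]\label{thm:tmr}
Let $X_1,\dots,X_T\sim\sN(0,I_N)$ be independent with $1\ll N\ll T$. With high probability, their $\ell^\infty$ discrepancy is $(1+o(1))\sqrt{\pi T/2}\,2^{-T/N}$.
\end{theorem}
\noindent
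For i.i.d.\ non-Gaussian coordinates with a suitable density, \cite{TMR20} obtain this up to constant factors when $N=O(T/\log T)$.

Kunisky and Zhang \cite{KZ23} began the study of the same problem for symmetric matrices. Write $\Delta(A_1,\dots,A_T)$ for the discrepancy of $A_1,\dots,A_T\in\RR^{n\times n}_{\mathrm{sym}}$ in the operator norm. They proposed the following universal law, leaving the quoted terms undefined.

\begin{conjecture}[Discrepancy asymptotics \cite{KZ23}]\label{conj:kz}
For i.i.d.\ matrices of norm at most $1$ with a ``sufficiently nice'' distribution of ``effective rank'' $r$, with high probability $\Delta(A_1,\dots,A_T)\asymp\sqrt{rT/n}\;4^{-T/n^2}$.
\end{conjecture}
\noindent
They confirmed it for several ensembles at particular $T$ of order $n^2$. The exponential decay, which is the main content of the conjecture, has been established for the Gaussian orthogonal ensemble (GOE).

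\begin{theorem}[Kunisky, Oertel, Wengiel, and Zhang \cite{KOWZ24}]\label{thm:kowz}
For GOE matrices with off-diagonal variance $1/n$ and $1\ll n^2\ll T/\log T$, with high probability $\Delta=(1+o(1))\,2e^{-3/4}\sqrt T\,4^{-(1+o(1))T/n^2}$.
\end{theorem}
\noindent
The proof uses the explicit joint density of two signed sums. Nothing of this kind is available for Wishart matrices, the basic low-rank example. For them, the best upper bound we know of when $T\gg n^2$ is the $O(\sqrt{rn})$ of \cite{KZ23}, which exceeds the prediction by a factor exponential in $T/n^2$. In this paper we prove Conjecture~\ref{conj:kz} for a large class of distributions, and show that the constants in Theorems~\ref{thm:tmr} and~\ref{thm:kowz} are universal.

\subsection{Notation}

We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the operator norm, and $\|\cdot\|_F$ for the Frobenius norm of a matrix or tensor. The pairing $\ip{\cdot}{\cdot}$ is extended bilinearly to $\CC^N$. For matrices we always set $N=n(n+1)/2$, and $\symvec:\RR^{n\times n}_{\mathrm{sym}}\to\RR^N$ is the isometry listing the entries $A_{jj}$ and $\sqrt2A_{jk}$, $j<k$. We write $\gamma_{y,s}$ for the measure $\sN(y,sI_N)$ and $g_s$ for the density of $\gamma_{0,s}$.

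Limits are taken as $N\to\infty$, and ``with high probability'' means with probability $1-o(1)$. Every $o(\cdot)$ is a deterministic sequence. The constants $c,C>0$ may change between lines and depend only on the parameter $L$ below, which is held fixed.

\subsection{Main Results: Matrix Discrepancy}

We first say which distributions are sufficiently nice.

\begin{definition}[Regularity]\label{def:reg}
Let $L\ge1$. A random vector $X\in\RR^N$ with mean $\mu$ and invertible covariance $\Sigma$ is \emph{$L$-regular} if $|\Sigma^{-1/2}\mu|\le L\sqrt N$ and every linear form $f=\ip{v}{X-\mu}$ of variance $1$ satisfies
\begin{equation}\label{eq:reg}
\EE e^{|f|/L}\le2\qquad\text{and}\qquad|\EE e^{itf}|\le Lt^{-1/L}\ \text{ for all }t>0.
\end{equation}
A random symmetric matrix $A$ is \emph{$L$-regular} if $\symvec(A)$ is $L$-regular and its covariance $\Sigma$ has condition number at most $L$. The \emph{effective rank} of $A$ is $r:=\frac{n^2}{2}(\det\Sigma)^{1/N}$.
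\end{definition}
\noindent
Up to a constant factor, $r$ is $\EE\|A-\EE A\|_F^2$. The first condition in \eqref{eq:reg} is the tail condition used in \cite{KZ23,KOWZ24}. The second excludes arithmetic structure. We do not need to assume $\|A\|\le1$.

\begin{theorem}[Asymptotics: regular matrices]\label{thm:matrix}
Let $A_1,\dots,A_T$ be i.i.d.\ $L$-regular $n\times n$ matrices of effective rank $r$, where $T=T(n)$, and set
\[
\delta:=2e^{-3/4}\sqrt{\frac{rT}{n}}\;2^{-T/N}.
\]
Then the following hold with high probability as $n\to\infty$.
\begin{enumerate}
\item If $T\ge n$, then $c\delta\le\Delta(A_1,\dots,A_T)\le C\delta$.
\item If $T/n^2\to\infty$, then $\Delta(A_1,\dots,A_T)=(1+o(1))\delta$.
\end{enumerate}
\end{theorem}
\noindent
There is no upper limit on $T$. The factor $2^{-T/N}$ agrees with $4^{-T/n^2}$ up to constants when $T=O(n^3)$. For larger $T$, the exponent in Conjecture~\ref{conj:kz} must be read with the exact dimension $N$.

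\begin{corollary}[Examples]\label{cor:ex}
Theorem~\ref{thm:matrix} applies to the following ensembles.
\begin{enumerate}
\item \emph{Wishart matrices} $A=\frac1nGG^\top$, where $G\in\RR^{n\times r}$ has i.i.d.\ $\sN(0,1)$ entries, for any $1\le r=r(n)\le n$. The effective rank is exactly $r$.
\item \emph{Wigner matrices} $A$, where the entries of $\sqrt nA$ on and above the diagonal are independent, with one fixed law on the diagonal and one fixed law of variance $1$ off it. Both laws are centered, subexponential, and have densities of bounded variation. The effective rank is $(1+o(1))n$.
\item \emph{Log-concave matrices}, that is, any centered log-concave law on $\RR^{n\times n}_{\mathrm{sym}}$ whose covariance has bounded condition number.
\end{enumerate}
\end{corollary}

\begin{rem}[Scope]
Some smoothness assumption is necessary. If the entries are $\pm1/\sqrt n$ and $T$ is odd, then every entry of every signed sum has size at least $1/\sqrt n$, so $\Delta\ge1$ however large $T$ is. We do not treat such discrete ensembles. We also do not identify the leading constant when $T=O(n^2)$, and our proof gives no efficient algorithm.
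\end{rem}

\subsection{Main Results: Arbitrary Norms}

Theorem~\ref{thm:matrix} is derived from a statement in which matrices play no role. The \emph{volume radius} of a body is the radius of the Euclidean ball of the same volume.

\begin{theorem}[Asymptotics: general norms]\label{thm:norm}
Let $N\to\infty$ and $T/N\to\infty$. Let $X_1,\dots,X_T\in\RR^N$ be i.i.d.\ $L$-regular vectors with covariance $\Sigma$, and let $K\subset\RR^N$ be a symmetric convex body. Suppose that at least half of the volume of $\Sigma^{-1/2}K$ lies within $2^{T/2N}$ times its volume radius of the origin. Then, with high probability,
\[
\Delta_K(X_1,\dots,X_T)=(1+o(1))\,\sqrt{2\pi T}\;2^{-T/N}\,\frac{(\det\Sigma)^{1/2N}}{\vol(K)^{1/N}}.
\]
\end{theorem}
\noindent
Thus the distribution matters only through $\det\Sigma$, and the norm only through the volume of its unit ball. The condition on $K$ rules out norms that nearly ignore many directions, for which $N$ is the wrong dimension. Taking $K=[-1,1]^N$ extends Theorem~\ref{thm:tmr}, with its constant and its full range of $T$, to all regular vectors with identity covariance. These include all isotropic log-concave vectors.

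\begin{rem}[Proof strategy]
The lower bound is a first moment calculation. The natural tool for the upper bound is the second moment method, but the number of good signings is sensitive to statistics such as $\sum_j|X_j|^2$. For a Gaussian vector multiplied by an independent random scalar, a heuristic calculation gives a ratio $\exp(\Theta(N^2/T))$ between the second moment and the squared mean. The usual repair by concentration of measure is unavailable, since the discrepancy is exponentially smaller than one summand.

We therefore use second moments only to discard high frequencies. For all but a few of the vectors, we view the low-frequency part of the count as an entire function $F$ of the target point. A biased walk shows that $F$ is large somewhere near the origin, and Cartan's estimate shows that it is large on most of a Gaussian cloud around that point. A central limit theorem in total variation lets us sign the remaining vectors so that their sum lands where $F$ is large. Finally, an interpolation between Walsh coefficients turns this single large value into a solution.
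\end{rem}

\subsection{Related Work}

\paragraph{Worst-case matrix discrepancy}
The matrix Spencer conjecture, which motivated \cite{KZ23}, has since been proved by Akbas and Sra \cite{AS26}; see also \cite{Kat26}. Worst-case bounds do not decay with $T$, so they do not bear on the regime $T\gg n^2$.

\paragraph{Average-case discrepancy}
Theorem~\ref{thm:tmr} was preceded by results in fixed dimension \cite{KKLO86,Cos09}. For GOE matrices with $T\asymp n^2$, Maillard \cite{Mai25} proved upper and lower bounds on the satisfiability threshold, and \cite{CE26,KL26} studied efficient algorithms. For general ensembles with $T\le\epsilon n^2$, the lower bound in Part 1 of Theorem~\ref{thm:matrix} appears in \cite{KOWZ24} under a norm concentration hypothesis in place of smoothness. Jo and Lee \cite{JL26} proved universality of the \emph{online} discrepancy for product distributions.

\paragraph{Techniques}
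Separating low from high frequencies is a standard approach to the discrepancy of random integer vectors \cite{HR19,FS20}. There $T$ is large enough that the low frequencies can be evaluated directly, which is not the case when $T/N$ grows slowly. Our biased walk is a discrete Brownian bridge, used as in the variational method of \cite{Leh13}, and its bias resembles that of the self-balancing walk \cite{ALS21}. Restricting an analytic function to lines to control its small values follows \cite{NSV03}. Our central limit theorem combines a Parseval formula for the $\chi^2$ divergence, as in \cite{BCG19}, with the idea of second order concentration \cite{BG99,BCG17}. See \cite{DK26} for other recent central limit theorems in growing dimension.

\section{Discrepancy in Arbitrary Norms}\label{sec:norm}

In this section we prove Theorem~\ref{thm:norm}, deferring one lemma to Section~\ref{sec:steer}. After applying $\Sigma^{-1/2}$ and rescaling $K$, we may assume that $\Sigma=I_N$ and $\vol(K)=1$. Set
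\[
\tau:=T/N\to\infty,\qquad p:=(2\pi T)^{-N/2},\qquad\delta_*:=\sqrt{2\pi T}\,2^{-\tau},
\]
so that $2^T\delta_*^Np=1$. We must show that $\Delta_K=(1+o(1))\delta_*$ with high probability.

\subsection{Fourier Preliminaries}

Let $\varphi(\theta):=\EE e^{i\ip{\theta}{X}}$ and $a:=|\varphi|$. By \eqref{eq:reg}, for each fixed $k$ we have $\EE|\ip{v}{X-\mu}|^k\le C|v|^k$ and $\EE|X-\mu|^k\le CN^{k/2}$. We often use that a Euclidean ball of radius $\rho$ has volume at most $(C\rho^2/N)^{N/2}$.

\begin{proposition}\label{prop:fourier}
The following hold.
\begin{enumerate}
\item If a characteristic function satisfies $|\psi(\theta)|\le C_1|\theta|^{-c_1}$, then $|\psi(\theta)|\le(1+|\theta|^2)^{-c_2}$ for some $c_2=c_2(c_1,C_1)>0$. In particular $a(\theta)\le(1+|\theta|^2)^{-c}$.
\item $a(\theta)\le\exp(-\frac12|\theta|^2+C|\theta|^4)$.
\item For each $c_0>0$ there is $C_0$ such that, for all $\ell\ge C_0N$ and $Q\ge1$,
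\[
\int_{|\theta|^2>QN/\ell}\Big(\frac{\ell|\theta|^2}{N}\Big)^{N/2}(1+|\theta|^2)^{-c_0\ell}\,d\theta\le\Big(\frac{C_0}{Q}\Big)^N\ell^{-N/2}.
\]
\item If $T'=(1-o(1))T$, then $(2\pi)^{-N}\int a^{T'}\le e^{o(N)}p$.
\end{enumerate}
\end{proposition}

\begin{proof}
For Part 1, choose $t_0$ such that $|\psi(\theta)|\le(1+|\theta|^2)^{-c_1/4}\le\frac12$ for $|\theta|\ge t_0$. For $|\theta|<t_0$, iterate the classical inequality $1-|\psi(2\theta)|^2\le4(1-|\psi(\theta)|^2)$ until the argument has norm in $[t_0,2t_0)$. This gives $1-|\psi(\theta)|^2\ge3|\theta|^2/(16t_0^2)$, which suffices. Part 2 follows from $a(\theta)^2=\EE\cos\ip{\theta}{X-X'}\le1-|\theta|^2+C|\theta|^4$, where $X'$ is an independent copy of $X$.

For Part 3, the shell $qN/\ell<|\theta|^2\le4qN/\ell$ has volume at most $(Cq/\ell)^{N/2}$. Since $(1+q/\rho)^\rho$ increases with $\rho$, if $\ell/N\ge2/c_0$ then the integrand on this shell is at most $(4q)^{N/2}(1+c_0q/2)^{-2N}$. Now sum over $q=Q,4Q,16Q,\dots$.

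For Part 4, fix a large constant $Q$. Part 2 bounds the integral over $|\theta|^2\le QN/T'$ by $e^{o(N)}(2\pi/T')^{N/2}$. Parts 1 and 3 bound the rest by $(T')^{-N/2}$.
\end{proof}

\subsection{Lower Bound: First Moment Method}\label{sec:lb}

For a fixed signing, the characteristic function of $\sum_jx_jX_j$ has modulus $a^T$. By Part 4 of Proposition~\ref{prop:fourier}, this sum has a density bounded by $e^{o(N)}p$. Hence, for fixed $\epsilon\in(0,1)$,
\[
\PP[\Delta_K\le(1-\epsilon)\delta_*]\le2^T(1-\epsilon)^N\delta_*^N\,e^{o(N)}p=(1-\epsilon)^Ne^{o(N)}\to0.
\]

\subsection{High Frequencies: Second Moment Method}

For $R\subseteq U\subseteq[T]$, set
\[
\Phi_{U,R}(\theta):=\prod_{j\in R}i\sin\ip{\theta}{X_j}\prod_{j\in U\setminus R}\cos\ip{\theta}{X_j}.
\]
Let $w$ be an even Schwartz probability density, with Fourier transform $\widehat w$. Fourier inversion gives the following formula for a weighted count of signings:
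\begin{equation}\label{eq:count}
2^{-|U|}\sum_{x\in\{\pm1\}^U}\Big(\prod_{j\in R}x_j\Big)\,w\Big(\sum_{j\in U}x_jX_j\Big)=(2\pi)^{-N}\int\widehat w(\theta)\Phi_{U,R}(\theta)\,d\theta.
\end{equation}
Let $H_{U,R}(w)$ be the part of the right side coming from $|\theta|>\beta$, where $\beta:=\sqrt{Q/\tau}$ and $Q$ is the constant in the next lemma.

\begin{lemma}\label{lem:high}
There is $Q=Q(L)$ such that, if $|U|=(1-o(1))T$, then uniformly in $R$ and $w$,
\[
\EE|H_{U,R}(w)|^2\le e^{o(N)}\,2^{-|U|}\|w\|_{L^2}^2\,p+e^{-N}p^2.
\]
\end{lemma}

\begin{proof}
Write $T'=|U|$, $\xi=\theta-\theta'$, and $\xi'=\theta+\theta'$. The expectations of $\cos\ip{\theta}{X}\cos\ip{\theta'}{X}$ and $\sin\ip{\theta}{X}\sin\ip{\theta'}{X}$ are $\frac12\re(\varphi(\xi)\pm\varphi(\xi'))$. Using the symmetry $\theta'\mapsto-\theta'$, we get
\[
\EE|H_{U,R}(w)|^2\le\frac{2}{(2\pi)^{2N}}\iint_{|\theta|,|\theta'|>\beta,\ |\xi|\le|\xi'|}|\widehat w(\theta)\widehat w(\theta')|\Big(\frac{a(\xi)+a(\xi')}{2}\Big)^{T'}d\theta\,d\theta'.
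\]
On this domain $|\xi'|^2\ge|\theta|^2+|\theta'|^2>\beta^2$.

Where $a(\xi')\le\tau^{-2}a(\xi)$, the last factor is at most $e^{N/\tau}2^{-T'}a(\xi)^{T'}$. By Cauchy--Schwarz and Parseval,
\[
\iint|\widehat w(\theta)\widehat w(\theta')|\,a(\theta-\theta')^{T'}d\theta\,d\theta'\le(2\pi)^N\|w\|_{L^2}^2\int a^{T'}.
\]
With Part 4 of Proposition~\ref{prop:fourier}, this gives the first term of the bound.

Elsewhere, use $|\widehat w|\le1$, change variables to $(\xi,\xi')$, and put $b:=(1+|\xi'|^2)^{-c}\ge a(\xi')$. Then
\[
\tfrac12(a(\xi)+a(\xi'))\le\min\{\tfrac12(1+b),\ \tau^2b\}.
\]
If $b\ge\frac12$ or $b\le\tau^{-4}$, this minimum is at most $b^{1/3}$. We integrate first over $|\xi|\le|\xi'|$ and then apply Part 3 of Proposition~\ref{prop:fourier}. These points contribute at most $(C/Q)^NT^{-N}$. If $\tau^{-4}<b<\frac12$, then the minimum is at most $\frac34$ and $|\xi|\le|\xi'|\le\tau^C$. These points contribute at most $(\frac34)^{T/2}(\tau^C/T)^N$. For $Q$ large and $\tau\to\infty$, the two contributions total at most $e^{-N}p^2$.
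\end{proof}

\subsection{Low Frequencies: Mass and a Biased Walk}

From now on we fix a partition $[T]=J_1\sqcup J_2$ and a parameter $t$, with
\[
m:=|J_2|=\lceil\tau^{0.47}N\rceil,\qquad t:=\tau^{0.01}.
\]
The exact exponents are unimportant. We first bound the total mass of the low frequencies.

\begin{lemma}\label{lem:mass}
We have $\EE M\le e^{o(N)}p$, where
\[
M:=(2\pi)^{-N}\int_{|\theta|\le\beta}|\Phi_{J_1,\emptyset}(\theta)|\prod_{j\in J_2}\big(|\cos\ip{\theta}{X_j}|+t|\sin\ip{\theta}{X_j}|\big)\,d\theta.
\]
\end{lemma}

\begin{proof}
Let $\sigma(\theta)^2:=\EE\sin^2\ip{\theta}{X}\ge\frac12(1-a(2\theta))$. Since $\beta\to0$, Part 2 of Proposition~\ref{prop:fourier} gives $\sigma^2\ge(1-o(1))|\theta|^2$ for $|\theta|\le\beta$. By Cauchy--Schwarz, the integrand has expectation at most $\exp(-\frac12|J_1|\sigma^2+tm\sigma)$. Moreover,
\[
tm\sigma\le\tau^{-0.02}T\sigma^2+\tau^{0.02}t^2m^2/T=o(T)\sigma^2+o(N).
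\]
So this expectation is at most $\exp(-(\frac12-o(1))T|\theta|^2+o(N))$, and it remains to integrate.
\end{proof}

We next bound from below a count that has been smoothed at a coarse scale. The smoothing is stretched along $\mu$ to accommodate the mean.

\begin{lemma}\label{lem:walk}
Let $s:=\tau^{0.8}N$, $\eta:=\tau^{-0.1}$, and $\Gamma:=I_N+\mu\mu^\top/(1+\eta N)$. Let $g$ be the density of $\sN(0,s\Gamma)$. With high probability,
\[
P:=2^{-|J_1|}\sum_{x\in\{\pm1\}^{J_1}}g\Big(\sum_{j\in J_1}x_jX_j\Big)\ge e^{-o(N)}p.
\]
\end{lemma}

\begin{proof}
We have $\EE P\le e^{o(N)}p$ by \eqref{eq:count} and Proposition~\ref{prop:fourier}, and the positive part of $\log(P/\EE P)$ has expectation at most $1$. By Markov's inequality for the negative part, it suffices to prove that $\EE\log P\ge\log p-o(N)$.

Write $J_1=[T']$ and $V_j:=\Gamma^{-1/2}X_j$. Since $\det\Gamma\le1+L^2N$, we may replace $g(\sum x_jX_j)$ by $g_s(\sum x_jV_j)$ in $P$. The matrix $\EE VV^\top=\Gamma^{-1}(I_N+\mu\mu^\top)$ has one eigenvalue in $[1,1+\eta N]$ and the others equal to $1$. Thus
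\[
\EE VV^\top\succeq I_N,\qquad\EE|V|^2\le(1+\eta)N,\qquad\EE|V|^4\le CN^2.
\]
We claim that
\begin{equation}\label{eq:logcosh}
\EE\log\cosh\ip{y}{V}\ge\tfrac12|y|^2-C|y|^4\qquad\text{for all }y\in\RR^N.
\end{equation}
If $\ip{y}{\EE V}^2\le2|y|^2$, then $\EE\ip{y}{V}^4\le C|y|^4$, and we use $\log\cosh u\ge u^2/2-u^4/12$. Otherwise, Jensen's inequality bounds the left side below by $\log\cosh(\sqrt2|y|)\ge|y|^2-|y|^4/3$.

Set $s_j:=s+T'-j$ and $S_0:=0$. Define $S_j:=S_{j-1}+x_jV_j$, where the sign $x_j$ is drawn with probability $\pi_j(x_j)$ proportional to $g_{s_j}(S_{j-1}+x_jV_j)$. Jensen's inequality and telescoping give
\[
\EE\log\Big(2^{-T'}\sum_xg_s\Big(\sum_jx_jV_j\Big)\Big)\ge\EE\log\frac{g_s(S_{T'})}{\prod_j2\pi_j(x_j)}=\log g_{s_0}(0)+\sum_{j=1}^{T'}\EE D_j,
\]
where
\begin{align*}
D_j&:=\log\frac{g_{s_j}(S_{j-1}+V_j)+g_{s_j}(S_{j-1}-V_j)}{2g_{s_j+1}(S_{j-1})}\\
&=\log\cosh\frac{\ip{S_{j-1}}{V_j}}{s_j}-\frac{|V_j|^2}{2s_j}+\frac N2\log\Big(1+\frac1{s_j}\Big)-\frac{|S_{j-1}|^2}{2s_j(s_j+1)}.
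\end{align*}
Since $V_j$ is independent of $S_{j-1}$, \eqref{eq:logcosh} yields
\[
\EE D_j\ge-\frac{C\,\EE|S_{j-1}|^4}{s_j^4}-\frac{\eta N}{2s_j}-\frac{N}{4s_j^2}.
\]
The bias points inward: given $S_{j-1}$ and $V_j$, the mean of $x_j\ip{S_{j-1}}{V_j}$ is nonpositive. Expanding $|S_j|^2$ and its square therefore gives $\EE|S_j|^2\le2jN$ and
\[
\EE|S_j|^4\le\EE|S_{j-1}|^4+CN\,\EE|S_{j-1}|^2+CN^2.
\]
Hence $\EE|S_j|^4\le CT^2N^2$, and
\[
\sum_j\EE D_j\ge-C\big(T^2N^2/s^3+\eta N\log\tau+N/s\big)=-o(N).
\]
Finally, $s_0=(1+o(1))T$, so $\log g_{s_0}(0)\ge\log p-o(N)$.
\end{proof}

\subsection{Upper Bound: Proof of Theorem~\ref{thm:norm}}

We need two more tools. The first is a standard form of Cartan's estimate.

\begin{proposition}\label{prop:cartan}
If $h$ is entire, $|h|\le1$ on the disc $|z|\le4$, and $h(0)\neq0$, then $\int_1^2\log(1/|h(z)|)\,dz\le C\log(1/|h(0)|)$.
\end{proposition}

\begin{proof}
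By the Poisson--Jensen formula, $\log(1/|h|)$ is a nonnegative harmonic function plus a sum of Green's functions $G(\cdot,\zeta)$ of the disc. We prove the inequality for each term. For the harmonic term, and for $G(\cdot,\zeta)$ with $|\zeta|>3$, it is Harnack's inequality. For $|\zeta|\le3$, we have $\int_1^2G(z,\zeta)\,dz\le C$ and $G(0,\zeta)\ge\log\frac43$.
\end{proof}

The second says that the vectors in $J_2$ can hit any set that is typical for a nearby Gaussian measure. We prove it in Section~\ref{sec:steer}.

\begin{lemma}[Hitting lemma]\label{lem:hit}
Let $|y_0|\le C\tau^{0.45}N$ and $\rho\in[m/8,m/2]$, and let $\sE\subseteq\RR^N$ be a deterministic Borel set with $\gamma_{y_0,\rho}(\sE)\to1$. With high probability, $\sum_{j\in J_2}x_jX_j\in\sE$ for some $x\in\{\pm1\}^{J_2}$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:norm}]
The lower bound was proved in Section~\ref{sec:lb}. Fix $\epsilon\in(0,1)$ and let $\lambda:=(1+\epsilon)\delta_*$. The volume radius of $K$ is at most $\sqrt N$. By the assumption on $K$, there is thus a smooth even probability density $w\le3\lambda^{-N}$ supported in $\lambda K\cap\{|y|\le\lambda2^{\tau/2}\sqrt N\}$. Define the entire function
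\[
F(y):=(2\pi)^{-N}\int_{|\theta|\le\beta}\widehat w(\theta)\Phi_{J_1,\emptyset}(\theta)e^{i\ip{\theta}{y}}\,d\theta,
\]
which depends only on the vectors in $J_1$. Each factor indexed by $J_2$ in Lemma~\ref{lem:mass} is at least $1$. So there is a deterministic $\overline M=e^{o(N)}p$ such that, with high probability,
\begin{equation}\label{eq:type}
|F(y+iy')|\le\overline M\,e^{\beta|y'|}\qquad\text{for all }y,y'\in\RR^N.
\end{equation}

\medskip\noindent\textbf{Claim 1:} With high probability, $|F(y_0)|\ge e^{-o(N)}p$ for some $y_0\in\RR^N$ with $|y_0|\le C\tau^{0.45}N$.

\medskip
Take $s$, $\Gamma$, and $g$ as in Lemma~\ref{lem:walk}. By \eqref{eq:count},
\[
\int Fg=2^{-|J_1|}\sum_x(w*g)\Big(\sum_{j\in J_1}x_jX_j\Big)-H_{J_1,\emptyset}(w*g).
\]
Since $w$ is even and $\Gamma\succeq I_N$, we have $w*g\ge\exp(-\lambda^22^\tau N/2s)\,g=e^{-o(N)}g$. By Lemma~\ref{lem:walk}, the first term is at least $e^{-o(N)}p$ with high probability. Also $\|w*g\|_{L^2}^2\le s^{-N/2}$, so Lemma~\ref{lem:high} gives $\EE|H_{J_1,\emptyset}(w*g)|^2\le2e^{-N}p^2$ for large $N$. Hence $|\int Fg|\ge e^{-o(N)}p$ with high probability.

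The region $|y|^2>4s\|\Gamma\|N$ has $g$-measure at most $e^{-N/2}$, so by \eqref{eq:type} it contributes negligibly to this integral. Since $s\|\Gamma\|N\le C\tau^{0.9}N^2$, the claim follows.

\medskip\noindent\textbf{Claim 2:} With high probability, $|F(\sum_{j\in J_2}x^*_jX_j)|\ge e^{-o(N)}p$ for some $x^*\in\{\pm1\}^{J_2}$.

\medskip
Condition on vectors in $J_1$ for which \eqref{eq:type} and Claim 1 hold. Let $Z\sim\gamma_{0,m/8}$, and apply Proposition~\ref{prop:cartan} to $h(z)=F(y_0+zZ)/(\overline Me^{4\beta|Z|})$. Taking expectations over $Z$,
\[
\int_1^2\EE\log\frac{\overline M}{|F(y_0+zZ)|}\,dz\le o(N)+C\beta\sqrt{mN}=o(N).
\]
The logarithm is nonnegative, and its expectation is $o(N)$ for some $z\in[1,2]$. By Markov's inequality, a set of the form $\sE=\{|F|\ge e^{-o(N)}p\}$ has $\gamma_{y_0,\rho}(\sE)\ge1-o(1)$ for $\rho=z^2m/8$. Lemma~\ref{lem:hit} now gives the claim.

\medskip
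We finish by expanding in Walsh characters. For $R\subseteq J_2$, let
\[
c_R:=(2\pi)^{-N}\int_{|\theta|\le\beta}\widehat w(\theta)\Phi_{[T],R}(\theta)\,d\theta.
\]
Since $e^{ixu}=\cos u+ix\sin u$ for $x=\pm1$, we have $F(\sum_{j\in J_2}x_jX_j)=\sum_Rc_R\prod_{j\in R}x_j$. By Claim 2 and Lemma~\ref{lem:mass}, with high probability
\begin{equation}\label{eq:walsh}
\sum_R|c_R|\ge e^{-o(N)}p\qquad\text{and}\qquad\sum_Rt^{|R|}|c_R|\le M\le e^{o(N)}p.
\end{equation}
Next, $2^{-T}\|w\|_{L^2}^2\le3(1+\epsilon)^{-N}p$, and $\sum_Rt^{-49|R|}\le\exp(mt^{-49})=e^{o(N)}$. By Lemma~\ref{lem:high} and Markov's inequality, with high probability
\begin{equation}\label{eq:hsum}
\sum_Rt^{-49|R|}|H_{[T],R}(w)|\le e^{o(N)}(1+\epsilon)^{-N/2}p.
\end{equation}
Suppose that \eqref{eq:walsh} and \eqref{eq:hsum} hold but no signed sum lies in $\lambda K$. Then the left side of \eqref{eq:count} vanishes for $U=[T]$ and every $R$, so $c_R=-H_{[T],R}(w)$. H\"older's inequality gives
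\[
\sum_R|c_R|\le\Big(\sum_Rt^{|R|}|c_R|\Big)^{49/50}\Big(\sum_Rt^{-49|R|}|c_R|\Big)^{1/50}\le e^{o(N)}(1+\epsilon)^{-N/100}p.
\]
For large $N$ this contradicts \eqref{eq:walsh}. Thus $\Delta_K\le(1+\epsilon)\delta_*$ with high probability.
\end{proof}

\section{Steering Signed Sums}\label{sec:steer}

The set $\sE$ in Lemma~\ref{lem:hit} is arbitrary, so we need a Gaussian approximation that applies to all Borel sets, using barely more summands than the dimension.

\subsection{A Central Limit Theorem for Biased Signs}

\begin{proposition}\label{prop:clt}
Let $Y_1,\dots,Y_\ell\in\RR^N$ be i.i.d.\ copies of an $L$-regular vector $Y$ with identity covariance, such that $-Y$ has the same law as $Y$. Suppose that $\ell\ge CN$, and let $b\in\RR^N$ have $|b|\le c\ell$. Set
\[
\kappa:=\frac{N^2}{\ell^2}+\frac{|b|^4}{\ell^4}+\frac{N^{3/2}|b|^2}{\ell^3}.
\]
There are random signs $\varepsilon_j$, coupled with the $Y_j$, such that for every Borel set $\sE$,
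\[
\PP\Big[\sum_{j=1}^\ell\varepsilon_jY_j\in\sE\Big]\le\gamma_{b,\ell}(\sE)+\frac CN+\sqrt{2\gamma_{b,\ell}(\sE)\,(e^{C\kappa}-1+e^{-N})}.
\]
\end{proposition}
\noindent
When $b=0$ the signs constructed below are unbiased, and the result gives convergence in total variation as soon as $\ell\gg N$. The last term of $\kappa$ measures the skewness created by the bias.

\begin{proof}
\emph{The signs.} Let $u:=b/\ell$. The map $v\mapsto\EE[Y\sin\ip{v}{Y}]$ fixes $0$, and its derivative is within $C|v|^2$ of $I_N$ in operator norm. By the contraction principle, it sends some $v$ with $|v|\le2|u|$ to $u$. Draw the signs independently with $\EE[\varepsilon_j\mid Y_j]=\sin\ip{v}{Y_j}$. By symmetry of $Y$, the law of $\xi:=\varepsilon_1Y_1$ has density $1+\sin\ip{v}{\cdot}$ with respect to that of $Y$. Thus $\EE\xi=u$ and $\EE\xi\xi^\top=I_N$.

Let $S:=\sum_j\varepsilon_jY_j-b$. Then $\EE|S|^2\le\ell N$ and $\mathrm{Var}(|S|^2)\le C(\ell N^2+\ell^2N)$, so $\PP[|S|^2>4\ell N]\le C/N$. We will see below that $S$ has a density $q$. By Cauchy--Schwarz, it then suffices to show that
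\begin{equation}\label{eq:chi}
\chi:=\int_{|y|^2\le4\ell N}\frac{(q-g_\ell)^2}{g_\ell}\le2(e^{C\kappa}-1+e^{-N}).
\end{equation}

\emph{The Laplace transform near zero.} Let $\Psi(z):=\EE e^{\ip{z}{\xi}}$. By \eqref{eq:reg}, on a ball $\{z\in\CC^N:|z|\le c_1\}$ with $c_1=c_1(L)\le1$, we have $|\Psi-1|\le\frac12$ and $\EE|e^{\ip{z}{\xi}}|^2\le C$. On this ball the derivatives of $\Lambda:=\log\Psi$ of order at most $4$, evaluated on unit vectors, are bounded by $C$. For a complex function $\omega$ of $Y$, an independent copy $(Y',\omega')$, and $k\le4$,
\[
\|\EE\,\omega Y^{\otimes k}\|_F^2=\EE\,\omega\overline{\omega'}\ip{Y}{Y'}^k\le\EE|\omega|^2\,\big(\EE\ip{Y}{Y'}^{2k}\big)^{1/2}\le CN^{k/2}\,\EE|\omega|^2.
\]
Hence $\|D^k\Psi(z)\|_F\le CN^{k/4}$. Taking $\omega=\sin\ip{v}{Y}$ also gives $\|D^3\Psi(0)\|_F\le C|u|N^{3/4}$. By the chain rule, using $D\Psi(0)=u$ and $D^2\Psi(0)=I_N$,
\begin{equation}\label{eq:cum}
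D^2\Lambda(0)=I_N-uu^\top,\qquad\|D^3\Lambda(0)\|_F\le C|u|N^{3/4},\qquad\|D^4\Lambda(z)\|_F\le CN.
\end{equation}

\emph{Decay in imaginary directions.} The value $\Psi(i\theta)$ is a bounded linear combination of the characteristic function of $Y$ at $\theta$ and $\theta\pm v$. So $|\Psi(i\theta)|\le C|\theta|^{-c}$. For a real unit vector $e$, the function $\zeta\mapsto\Psi(\zeta e+i\theta)$ is bounded by $C$ on the half-disc $\{|\zeta|\le c_1,\ \re\zeta\ge0\}$, and by $C|\theta|^{-c}$ on its diameter. The two-constants theorem \cite{Ran95} gives $|\Psi(\alpha+i\theta)|\le C|\theta|^{-c}$, with a smaller $c$, for all real $\alpha$ with $|\alpha|\le c_1/2$.

Now $\Psi(\alpha+i\theta)/\Psi(\alpha)$ is a characteristic function, so Part 1 of Proposition~\ref{prop:fourier} applies to it. Since $\Lambda(\alpha)-\ip{u}{\alpha}\le C|\alpha|^2$, we obtain
\begin{equation}\label{eq:tilt}
|e^{-\ip{b}{z}}\Psi(z)^\ell|\le e^{CN}(1+|\theta|^2)^{-c\ell}\qquad\text{for }z=\alpha+i\theta,\ \ |\alpha|^2\le4N/\ell.
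\end{equation}
The same bound holds for $e^{\ell\ip{z}{z}/2}$. Taking $\alpha=0$ shows that the density $q$ exists.

\emph{Reduction to a complex Gaussian integral.} If $\alpha\sim\gamma_{0,1/4\ell}$, then $1/g_\ell(y)=(2\pi\ell)^{N/2}\EE e^{2\ip{\alpha}{y}}$. Weighting by $e^{2\ip{\alpha}{y}}$ moves the mean of $\alpha$ to $y/2\ell$. So, for $|y|^2\le4\ell N$, at least half of this expectation comes from $|\alpha|^2\le4N/\ell$. Applying Parseval's identity to $(q-g_\ell)e^{\ip{\alpha}{\cdot}}$, with $z=\alpha+i\theta$,
\[
\chi\le2\Big(\frac\ell\pi\Big)^N\int_{|\alpha|^2\le4N/\ell}\int_{\RR^N}e^{-2\ell|\alpha|^2}\,\big|e^{-\ip{b}{z}}\Psi(z)^\ell-e^{\ell\ip{z}{z}/2}\big|^2\,d\theta\,d\alpha.
\]
By \eqref{eq:tilt} and Part 3 of Proposition~\ref{prop:fourier}, the region $|\theta|^2>Q'N/\ell$ contributes at most $(C/Q')^N\le e^{-N}$ for a large constant $Q'$. On the remaining region, put $\zeta=\sqrt\ell\,z$ and
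\[
W(\zeta):=\ell\big(\Lambda(z)-\ip{u}{z}-\tfrac12\ip{z}{z}\big).
\]
The integrand there equals $e^{-|\zeta|^2}|e^{W(\zeta)}-1|^2$. Let $\nu$ be the probability measure proportional to $e^{-|\zeta|^2}$ on the ball $|\zeta|^2\le(Q'+4)N$ in $\CC^N$. Every holomorphic $h$ has $\EE_\nu h=h(0)$, because $\nu$ is invariant under $\zeta\mapsto e^{i\vartheta}\zeta$. Therefore
\begin{equation}\label{eq:chi2}
\chi\le e^{-N}+2\,\EE_\nu|e^W-1|^2=e^{-N}+2(\EE_\nu e^f-1),\qquad f:=2\re W.
\end{equation}

\emph{The exponential moment.} The measure $\nu$ is $2$-strongly log-concave on $\RR^{2N}$. It therefore satisfies the Poincar\'e, log-Sobolev, and transportation inequalities (see \cite{BL00,Led01}):
\[
\mathrm{Var}_\nu h\le\tfrac12\EE_\nu|\nabla h|^2,\qquad\mathcal W_2(\nu',\nu)^2\le\mathrm{KL}(\nu'\|\nu)\le\tfrac14\EE_{\nu'}\Big|\nabla\log\frac{d\nu'}{d\nu}\Big|^2.
\]
For holomorphic $h$, the first reads $\EE_\nu|h|^2\le|h(0)|^2+\EE_\nu|Dh|^2$. Apply this to the entries of $DW$, $D^2W$, and $D^3W$ in turn. Since $DW(0)=0$, \eqref{eq:cum} gives
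\[
\EE_\nu|DW|^2\le\|D^2W(0)\|_F^2+\|D^3W(0)\|_F^2+\EE_\nu\|D^4W\|_F^2\le\kappa',\qquad\kappa':=C\kappa.
\]
Thus $\EE_\nu|\nabla f|^2\le4\kappa'$. On the support of $\nu$ we also have $\|D^2W\|\le|u|^2+C|z|\le\frac12$, provided $\ell/N$ is large enough and $|u|$ is small enough. So $\nabla f$ is $1$-Lipschitz there.

Let $\nu'$ be the probability measure proportional to $e^f\nu$, and let $d:=\mathcal W_2(\nu',\nu)$. Using an optimal coupling,
\[
2d\le(\EE_{\nu'}|\nabla f|^2)^{1/2}\le2\sqrt{\kappa'}+d,
\]
so $d\le2\sqrt{\kappa'}$. Since $\EE_\nu f=0$, the same coupling gives
\[
\log\EE_\nu e^f=\EE_{\nu'}f-\mathrm{KL}(\nu'\|\nu)\le\EE_{\nu'}f-\EE_\nu f\le2\sqrt{\kappa'}\,d+\tfrac12d^2\le6\kappa'.
\]
Together with \eqref{eq:chi2}, this proves \eqref{eq:chi}.
\end{proof}

\subsection{Two Rounds of Steering: Proof of Lemma~\ref{lem:hit}}

A single application of Proposition~\ref{prop:clt} is not enough, because the bias needed to travel to $y_0$ may create too much skewness. The first round will bring us close to a good center. The second then needs only a tiny bias.

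\begin{proof}[Proof of Lemma~\ref{lem:hit}]
Let $\ell:=\lfloor\rho/4\rfloor$, so that $\ell\asymp\tau^{0.47}N$. The total variation distance between $\gamma_{y_0,\rho}$ and $\gamma_{y_0,4\ell}$ is $O(\sqrt N/\ell)$, so $\gamma_{y_0,4\ell}(\sE)\to1$.

Form two batches of $\ell$ disjoint pairs from $J_2$. We give the two members $X,X'$ of a pair opposite signs, so that the pair contributes $\pm\sqrt2\,Y$ with $Y=(X-X')/\sqrt2$. This vector is symmetric, has identity covariance, and is regular with a parameter depending only on $L$.

Give the unpaired vectors uniformly random signs, and call their sum $y_1$. Since $\EE|y_1|^2\le CmN$, with high probability $|y_1|\le\tau^{0.45}N$. Condition on such a $y_1$, and put
\[
b:=(y_0-y_1)/\sqrt2,\qquad\sE':=(\sE-y_1)/\sqrt2.
\]
Then $|b|\le C\tau^{0.45}N$ and $\gamma_{b,2\ell}(\sE')\ge1-\epsilon_N$ with $\epsilon_N\to0$. We must find a signed sum of the $2\ell$ vectors $Y$ that lies in $\sE'$.

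Let $B:=\{y:\gamma_{y,\ell}(\sE')\ge1-\sqrt{\epsilon_N}\}$, a closed set. By Markov's inequality, $\gamma_{b,\ell}(B)\ge\frac12$ for large $N$. By Gaussian concentration, the points at distance more than $\sqrt\ell\,N^{1/4}$ from $B$ have $\gamma_{b,\ell}$-measure at most $e^{-\sqrt N/2}$.

Apply Proposition~\ref{prop:clt} to the first batch, with target $b$, and to this set of distant points. Here
\[
\kappa\le o(1)+C\tau^{0.9-1.41}\sqrt N=o(\sqrt N).
\]
So, with high probability, the signed sum $S_1$ of the first batch is within $\sqrt\ell\,N^{1/4}$ of some $y\in B$.

Condition on such an $S_1$. Apply Proposition~\ref{prop:clt} to the second batch, with target $b':=y-S_1$, and to the complement of $\sE'-S_1$. This complement has $\gamma_{b',\ell}$-measure at most $\sqrt{\epsilon_N}$. Since $|b'|^2\le\ell\sqrt N$, we now have $\kappa\le3N^2/\ell^2=o(1)$. So, with high probability, the signed sum $S_2$ of the second batch satisfies $S_1+S_2\in\sE'$.
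\end{proof}

\section{Matrix Ensembles}

\subsection{General Analysis: Proof of Theorem~\ref{thm:matrix}}

Let $K\subset\RR^N$ be the image under $\symvec$ of the operator norm unit ball. We first compute its volume.

\begin{proposition}\label{prop:vol}
$\vol(K)^{1/N}=(1+o(1))\,e^{3/4}\sqrt{\pi/n}$.
\end{proposition}

\begin{proof}
Let $W$ be a GOE matrix with off-diagonal variance $1/n$. Maillard \cite[Section 2]{Mai25} showed that, for $\kappa\in(0,2]$,
\[
\lim_{n\to\infty}\frac1{n^2}\log\PP[\|W\|\le\kappa]=\frac{\kappa^4}{128}-\frac{\kappa^2}{8}+\frac12\log\frac\kappa2+\frac38.
\]
On $\kappa K$, the density of $\symvec(W)$ is $(4\pi/n)^{-N/2}$ times a factor in $[e^{-\kappa^2n^2/4},1]$. Taking $N$th roots, letting $n\to\infty$, and then letting $\kappa\to0$ gives $\vol(K)^{1/N}\sqrt{n/4\pi}\to e^{3/4}/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:matrix}]
Let $\sigma^2:=2r/n^2=(\det\Sigma)^{1/N}$. The eigenvalues of $\Sigma$ lie in $[\sigma^2/L,L\sigma^2]$. The body $K$ lies in the ball of radius $\sqrt n$, and its volume radius has order $\sqrt n$ by Proposition~\ref{prop:vol}. So Theorem~\ref{thm:norm} applies when $T/n^2\to\infty$. It gives the value
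\[
\sqrt{2\pi T}\,2^{-T/N}\cdot\frac{\sqrt{2r}}{n}\cdot e^{-3/4}\sqrt{n/\pi}=\delta,
\]
which proves Part 2.

It follows that there are $\tau_0$ and $n_0$, depending only on $L$, such that
\begin{equation}\label{eq:half}
\PP[\delta/2\le\Delta\le2\delta]\ge\tfrac12\qquad\text{whenever }n\ge n_0\text{ and }T\ge\tau_0N.
\end{equation}
Indeed, a sequence of counterexamples would contradict Part 2. To prove Part 1, we may pass to subsequences and assume that $T/N$ either tends to infinity, stays below $\tau_0$, or is bounded and at least $\tau_0$. Part 2 handles the first case. In the other two we use Bernstein's inequality and a net of the sphere \cite{Ver18}, which give, for any $k$ fixed signs and any $t\ge n$,
\begin{equation}\label{eq:bern}
\PP\Big[\Big\|\sum_{j=1}^kx_j(A_j-\EE A)\Big\|>C\sigma(\sqrt{kt}+t)\Big]\le e^{-t}.
\end{equation}

\emph{The case $n\le T\le\tau_0N$.} Here $\delta\asymp\sigma\sqrt{nT}$. For the upper bound, take alternating signs and use \eqref{eq:bern} with $t=n$, together with $\|\EE A\|\le\|\EE A\|_F\le C\sigma n\le C\sigma\sqrt{nT}$.

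For the lower bound, fix a signing and let $S:=\sum_jx_j\Sigma^{-1/2}\symvec(A_j)$. Let $\epsilon>0$ be small, and let $\theta\sim\gamma_{0,1/\epsilon N}$ be independent of $S$. Then $\PP[|\theta|^2\le\epsilon^{-1/2}]\le(e\sqrt\epsilon)^{N/2}$. Part 1 of Proposition~\ref{prop:fourier} gives
\[
\PP[|S|^2\le\epsilon NT]\le e^{T/2}\,\EE e^{-|S|^2/2\epsilon N}\le e^{T/2}\,\EE a(\theta)^T\le e^{T/2}\big(\epsilon^{cT/2}+(e\sqrt\epsilon)^{N/2}\big).
\]
For a suitable $\epsilon=\epsilon(L)$, this is at most $4^{-T}$. By a union bound, with high probability every signed sum of the $A_j$ has Frobenius norm at least $c\sigma n\sqrt T$, and hence operator norm at least $c\sigma\sqrt{nT}$.

\emph{The case $\tau_0N\le T=O(N)$.} Here $\sigma n^{3/2}=O(\delta)$. Let $k:=\lceil n\log n\rceil$. Let $\mathcal U$ be the event that every signed sum of at most $k$ of the matrices $A_j-\EE A$ has norm at most $C\sigma n\log^2n$. By \eqref{eq:bern} and a union bound, $\mathcal U$ holds with high probability. So, by \eqref{eq:half}, the event $\mathcal G:=\mathcal U\cap\{\delta/2\le\Delta\le2\delta\}$ has probability at least $\frac13$ for large $n$.

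By concentration of product measures in Hamming distance \cite{Led01}, with probability $1-e^{-ck^2/T}\to1$ the tuple $(A_j)$ differs in at most $k$ positions from a tuple in $\mathcal G$. If both tuples lie in $\mathcal U$, their signed sums differ by at most $2C\sigma n\log^2n=o(\delta)$ for every signing, because the means cancel. Thus $\delta/3\le\Delta\le3\delta$ with high probability.
\end{proof}

\subsection{Examples: Proof of Corollary~\ref{cor:ex}}

\begin{proof}[Proof of Corollary~\ref{cor:ex}]
\emph{Wishart matrices.} Let $B$ be symmetric with $\|B\|_F=1$ and eigenvalues $\lambda_1,\dots,\lambda_n$. By rotational invariance, $\ip{B}{A-\EE A}$ has the law of $\frac1n\sum_{j\le n,\,k\le r}\lambda_j(G_{jk}^2-1)$, whose variance is $2r/n^2$. So $\Sigma=(2r/n^2)I_N$, and the effective rank is $r$. The normalized mean has length $\sqrt{rn/2}\le\sqrt N$. The normalized form $f$ is subexponential by Bernstein's inequality, and
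\[
|\EE e^{itf}|=\prod_{j=1}^n(1+2t^2\lambda_j^2/r)^{-r/4}\le(1+2t^2/r)^{-r/4}\le(1+2t^2)^{-1/4}.
\]

\emph{Wigner matrices.} The matrix $\Sigma$ is diagonal. All but $n$ of its diagonal entries equal $2/n$, and the rest have order $1/n$, so $r=(1+o(1))n$. The tail condition again follows from Bernstein's inequality. A density of bounded variation has Fourier transform $O(1/|t|)$. By Part 1 of Proposition~\ref{prop:fourier}, each normalized entry therefore has characteristic function bounded by $(1+t^2)^{-c}$. For a unit vector $v$ of coefficients, $\prod_j(1+t^2v_j^2)^{-c}\le(1+t^2)^{-c}$.

\emph{Log-concave matrices.} A linear form of variance $1$ is log-concave. It is thus subexponential with a universal constant, and has a unimodal density bounded by a universal constant. Its Fourier transform is then $O(1/|t|)$.
\end{proof}

\end{document}
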